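\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fpt}{2^{\Oh(k)}\cdot n^{\Oh(1)}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\Sim}{Sim}

\title{\textsc{Forest Containment Above Minimum Degree\\ in Single-Exponential Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ contains every tree with at most $\delta(G)$ edges, and Brandt proved the same for every forest with at most $|V(G)|$ vertices. We give a deterministic algorithm that, for an $n$-vertex graph $G$ and a forest $F$ with at most $\delta(G)+k$ edges, finds a copy of $F$ in $G$ or reports that there is none in time $\fpt$. Under the Exponential Time Hypothesis, the exponent cannot be reduced to $o(k)$.

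The previous algorithm, due to Fomin, Golovach, Sagunov, and Simonov, is randomized, applies only to trees, and runs in time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$. Our result answers all three questions posed in their paper.
\end{abstract}

\tableofcontents

\section{Introduction}

The input of \textsc{Forest Containment} consists of an $n$-vertex graph $G$ and a forest $F$, and the question is whether some subgraph of $G$ is isomorphic to $F$. When $F$ is connected, the problem is called \textsc{Tree Containment}. Both problems generalize \textsc{Hamiltonian Path} and are {\sf NP}-complete. However, the answer is always positive if $F$ is small compared with the minimum degree $\delta(G)$. For trees this is Chv\'atal's Lemma~\cite{Chvatal77}, and for forests it is a theorem of Brandt.

\begin{proposition}[\cite{Brandt94}]
A graph $G$ contains every forest with at most $\delta(G)$ edges and at most $|V(G)|$ vertices.
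\end{proposition}

Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS24} studied what happens when this guarantee is exceeded by $k$. For trees on at most $\delta(G)+k$ vertices, they obtained a one-sided error Monte Carlo algorithm with running time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$. They ended their paper with three questions. Is there a deterministic {\sf FPT} algorithm? Can the dependence on $k$ be lowered to $2^{\Oh(k\log k)}$, or even to $2^{\Oh(k)}$? Is \textsc{Forest Containment} {\sf FPT} parameterized by $|E(F)|-\delta(G)$? To our knowledge, none of them has been answered since. Our main result answers all three in the affirmative.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$, an integer $k\ge 0$, and a forest $F$ with at most $\delta(G)+k$ edges, in time $\fpt$ either finds a subgraph of $G$ isomorphic to $F$ or correctly reports that none exists.
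\end{theorem}

In particular, the problem is solvable in polynomial time for $k=\Oh(\log n)$. Theorem~\ref{thm:main} places no bound on the number of components of $F$, so $F$ may have about $2\delta(G)$ vertices, and Brandt's guarantee may be only half of what greedy embedding needs.

A single-exponential dependence on $k$ is the best one can expect. For graphs of small minimum degree this is inherited from \textsc{Hamiltonian Path}. Our second theorem shows that it remains true when the minimum degree is much larger than $k$.

\begin{theorem}\label{thm:lower}
Fix an integer $d\ge 1$. Unless the Exponential Time Hypothesis fails, \textsc{Tree Containment} cannot be solved in time $2^{o(k)}\cdot n^{\Oh(1)}$ on instances $(G,T)$ such that $G$ is connected, $\delta(G)\ge k^d$, and $|E(T)|\le\delta(G)+k$.
\end{theorem}

\paragraph{Related Work} The problem has a combinatorial and an algorithmic history.

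\medskip\noindent\textsl{Extremal Graph Theory.} Degree conditions for trees are surveyed by Stein~\cite{Stein20}. Another proof of Brandt's theorem appears in~\cite{GM11}, and a degree-sum version in~\cite{BD05}. Yan and Peng~\cite{YP21} studied trees that exceed the minimum degree by a small constant. The Erd\H{o}s--S\'os conjecture, which is the analogue of Chv\'atal's Lemma for the average degree, was recently proved by GPT-6 Astra; see~\cite{RS26,Wood26} for expositions.

The closest combinatorial result is due to Havet, Reed, Stein, and Wood~\cite{HRSW20}. They proved that, for some $\gamma>0$, maximum degree at least $m$ and minimum degree at least $(1-\gamma)m$ force every tree with $m$ edges. Their proof, like the later work of Reed and Stein~\cite{ReedStein26}, isolates almost complete and almost complete bipartite subgraphs. The same two structures appear here, but we must control them up to an additive error of $\Oh(k)$, and we must also recognize the instances in which the tree is absent.

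\medskip\noindent\textsl{Algorithms.} The color coding of Alon, Yuster, and Zwick~\cite{AYZ95} finds a forest on $t$ vertices in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$. This proves Theorem~\ref{thm:main} when $\delta(G)=\Oh(k)$. Long paths and cycles have been parameterized above the degeneracy~\cite{FGLPSZ20}, above Dirac's bound~\cite{FGSS22}, and above the Erd\H{o}s--Gallai bound~\cite{FGSS22esa}; see the survey~\cite{GutinMnich22}. The guarantee $\delta(G)$ cannot be raised to $(1+\varepsilon)\delta(G)$, because \textsc{Tree Containment} is {\sf NP}-complete for trees of that size~\cite[Theorem~2]{FGSS24}.

\section{Definitions and preliminaries}

All graphs are finite and simple. For a graph $H$, we write $|H|$, $e(H)$, and $c(H)$ for its numbers of vertices, edges, and components, and $\nu(H)$ for the size of a maximum matching. The host graph is always $G$, and we abbreviate $n=|G|$, $\delta=\delta(G)$, and $N(v)=N_G(v)$. A vertex $v$ \emph{misses} $w$ if $w$ is not adjacent to $v$; in particular, $v$ misses itself. The other vertices missed by $v$ are its \emph{non-neighbors}. In a rooted tree $T$, the subtree formed by $x$ and its descendants is denoted by $T_x$.

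An \emph{embedding} of $F$ into $G$ is an injective map $V(F)\to V(G)$ that sends edges to edges. Vertices outside its image are \emph{free}. To \emph{solve} the instance $(G,F)$ is to find an embedding or to report correctly that there is none.

To embed a forest \emph{greedily} is to grow each component one vertex at a time, placing every new vertex on a free neighbor of the image of its parent. In a graph $H$ this succeeds for every forest with at most $\delta(H)+1$ vertices, even if an embedding of a subtree is prescribed.

\begin{definition}[Inner vertices]
A vertex of a forest $F$ is \emph{inner} if its degree is at least two. The number of inner vertices is denoted by $\iota(F)$.
\end{definition}

Note that deleting a leaf decreases $\iota$ by at most one. Theorem~\ref{thm:main} relies on just two external tools.

\begin{proposition}[Color coding \cite{AYZ95,NSS95}]\label{prop:cc}
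Let $P$ be a forest on $t$ vertices, and let every vertex of $P$ have a list of allowed images in $G$. An embedding of $P$ that respects the lists can be found, if one exists, deterministically in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{proposition}

The lists do not affect the algorithm of~\cite{AYZ95}. For each coloring in a perfect hash family, it runs dynamic programming over triples (rooted subtree, image of its root, set of colors), and one simply discards the triples in which the root violates its list.

\begin{proposition}[Matchings, see \cite{LP86}]\label{prop:match}
Let $H$ be a graph.
\begin{enumerate}
\item One can find in polynomial time a maximum matching and a set $B\subseteq V(H)$ with $\nu(H)=|B|+\sum_C\lfloor |C|/2\rfloor$, where $C$ ranges over the components of $H-B$. If $H$ is bipartite, then $B$ can be chosen to be a vertex cover.
\item If $M$ is a matching and $|M|\le\mu\le\nu(H)$, then one can find in polynomial time a matching of size $\mu$ that covers all vertices covered by $M$.
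\item If $|H|\ge 2\mu$ and $\delta(H)\ge\mu$, then $\nu(H)\ge\mu$.
\end{enumerate}
\end{proposition}

We also need two standard facts about trees. Both proofs are polynomial-time constructions.

\begin{lemma}\label{lem:split}
Let $T$ be a rooted tree, $M\subseteq V(T)$, and $2\le t\le |M|$. Then $T$ is the union of subtrees $T_0$ and $T_1$ with exactly one common vertex $z$, such that $z$ has a child and $t\le |V(T_0)\cap M|\le 2t$.
\end{lemma}
\begin{proof}
Let $z$ be a deepest vertex such that $T_z$ has at least $t$ vertices of $M$. Start with $T_0=\{z\}$ and add the subtrees of the children of $z$ one by one until $T_0$ has at least $t$ vertices of $M$. Each added subtree has fewer than $t$ of them. Let $T_1$ consist of $z$ and the vertices outside $T_0$.
\end{proof}

\begin{lemma}\label{lem:pack}
Every tree $T$ has at least $\iota(T)/3$ vertices with pairwise disjoint neighborhoods.
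\end{lemma}
\begin{proof}
Root $T$, and take at least $\iota(T)/3$ inner vertices whose depths are congruent modulo $3$. For each such vertex $w$, choose a child $x_w$. The neighborhood of $x_w$ consists of $w$ and some grandchildren of $w$. These sets are pairwise disjoint.
\end{proof}

\section{Main ideas and structure of the proof of Theorem~\ref{thm:main}}

We classify forests by the number of inner vertices. There are three ranges: $\iota(F)=\Oh(k)$, $\iota(F)$ much larger than $k+c(F)$, and the range in between, where $F$ has many components.

\subsection{Few inner vertices}

If $\iota(F)=\Oh(k)$, then $F$ consists of a small core, leaves attached to the core, and isolated edges. Once the core is embedded, what remains is a matching problem. The difficulty is to choose among $n^{\Oh(k)}$ embeddings of the core.

\medskip\noindent\textbf{Idea I.} \emph{One counting condition can replace the matching problem.}

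\noindent An embedding has to put enough of $F$ outside any given set $Y$. If $|Y|\ge\delta-\Oh(k)$, then $\Oh(k)$ vertices witness this, and color coding finds them. The condition is also sufficient if $Y$ lies inside every Tutte--Berge barrier that could occur. The case in which $Y$ is the neighborhood of one vertex with many leaves is due to~\cite[Section~4]{FGSS24}, and Section~5 of that paper also attaches leaves by a matching.

\medskip\noindent\textbf{Idea II.} \emph{There are only $\fpt$ candidates for $Y$.}

\noindent If $F$ has many leaves attached to the core, then $Y$ is determined by the images of $\Oh(k^2/\delta+1)$ parents. We may assume that these images either belong to a known set of size $\Oh(\delta)$ or are produced by a fixed greedy rule. In both cases they can be enumerated. If $F$ consists mostly of isolated edges, then three sets $Y$ suffice, and we obtain them from failed attempts.

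\subsection{Many inner vertices}

\noindent\textbf{Idea III.} \emph{A tree with many inner vertices can be absent only from a union of near-cliques.}

\noindent Section~\ref{sec:stability} proves this stability version of Chv\'atal's Lemma with errors linear in the parameter. Such a tree can fill a near-clique completely, so the only question is whether enough of it can leave the near-clique. In Section~\ref{sec:many} we show that a subtree on $\Oh(k)$ vertices witnesses this. The partition into dense pieces follows the general plan of~\cite{HRSW20}.

\subsection{Many components}

\noindent\textbf{Idea IV.} \emph{With many components, the last leaf can always be added.}

\noindent Suppose that all of $F$ but one leaf is embedded. In Section~\ref{sec:components} we count, in each component, the vertices missed by the parent of that leaf and by a free vertex. The count shows that either a local exchange helps or almost all components are stars placed in the same way. In the latter case, moving the center of one star to one of its leaves makes room. Exchanges of this kind are classical in graph packing; see~\cite{SS78,Brandt94,BD05}.

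\section{Forests with few inner vertices}\label{sec:few}

This section handles the first range.

\begin{theorem}\label{thm:few}
Let $k\ge1$, and let $F$ be a forest without isolated vertices such that $|F|\le n$, $e(F)\le\delta+k$, and $\iota(F)\le k$. Then $(G,F)$ can be solved in time $\fpt$.
\end{theorem}

We fix $G$, $F$, and $k$ as in the theorem throughout the section.

\subsection{Cores and barriers}

The \emph{core} $I$ consists of the inner vertices of $F$. If $F$ has at most $2k$ components $K_2$, then we add their vertices to $I$ as well. Let $p$ be the number of components $K_2$ outside the core. Let $L$ be the set of vertices outside $I$ that have a neighbor in $I$. Every $\ell\in L$ is a leaf, and we call its neighbor $\pr(\ell)$ its \emph{parent}. The leaves in $L$ and the $p$ isolated edges are the \emph{pieces} of $F$. Put
\[
\lambda=|L|,\qquad \mu=\lambda+p,\qquad s=|I|+k .
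\]
Then $s\le 6k$, $\mu\le\delta+k$, and $|F|=|I|+\lambda+2p$. Moreover, either $p=0$ or $p\ge s$.

A \emph{core embedding} is an embedding $\sigma$ of $F[I]$ into $G$. It is \emph{extendable} if it extends to an embedding of $F$. We associate with $\sigma$ a graph $H_\sigma$ on $L\cup(V(G)\setminus\sigma(I))$, whose vertices outside $L$ are called \emph{real}. Every $\ell\in L$ is adjacent to the real vertices in $N(\sigma(\pr(\ell)))$. If $p>0$, then $H_\sigma$ also contains all edges of $G-\sigma(I)$. Observe that $|H_\sigma|\ge2\mu$, and that
\begin{equation}\label{eq:realdeg}
\text{each $\ell\in L$, and each real vertex if $p>0$, has at least $\delta-|I|\ge\mu-s$ real neighbors.}
\end{equation}

\begin{lemma}\label{lem:extend}
A core embedding $\sigma$ is extendable if and only if $\nu(H_\sigma)\ge\mu$. An extension can be found in polynomial time.
\end{lemma}
\begin{proof}
Extensions correspond to matchings of size $\mu$ that cover $L$. This settles the case $p=0$. If $p>0$, then $\lambda\le\delta+k-s=\delta-|I|$, so $L$ can be covered greedily. Now apply Proposition~\ref{prop:match}(2).
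\end{proof}

Until Section~\ref{sec:fewproof} we assume that
\begin{equation}\label{eq:assume}
\delta\ge 200s\qquad\text{and}\qquad \mu>\delta-s .
\end{equation}

\begin{definition}[Test]
A core embedding $\sigma$ \emph{passes} a set $Y\subseteq V(G)$ if
$|Y\setminus\sigma(I)|+\nu(H_\sigma-Y)\ge\mu$. Otherwise it \emph{fails} $Y$.
\end{definition}

Deleting a vertex lowers $\nu$ by at most one, so the left-hand side does not decrease when $Y$ grows. Hence an extendable $\sigma$ passes every set, and if $\sigma$ fails $X$, then it fails every subset of $X$.

\begin{definition}[Barrier]
A \emph{barrier} for $\sigma$ is a set $X\subseteq V(G)$ such that $|X|\le\delta+s$ and
\begin{itemize}
\item[(B1)] $\sigma$ fails $X$;
\item[(B2)] $N(\sigma(\pr(\ell)))\subseteq X$ for all but at most $3s$ leaves $\ell\in L$;
\item[(B3)] if $p>0$, then $N(a)\subseteq X$ for all but at most $3s$ vertices $a\in V(G)\setminus X$.
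\end{itemize}
\end{definition}

\begin{lemma}\label{lem:barrier}
Given a core embedding $\sigma$ that is not extendable, one can find in polynomial time either a barrier for $\sigma$ or a partition of $V(G)\setminus\sigma(I)$ into sets $C_1,C_2$ of size at most $\mu+s$ with no edges between them. The second outcome occurs only if $p>0$, $\lambda\le2s$, and $|F|=n$.
\end{lemma}
\begin{proof}
Let $H=H_\sigma$, and take $B$ from Proposition~\ref{prop:match}(1), so that
\begin{equation}\label{eq:tb}
|B|+\sum_C\lfloor|C|/2\rfloor=\nu(H)<\mu .
\end{equation}
If $p=0$, then $H$ is bipartite and we let $B$ be a vertex cover. In this case $|B|<\lambda$, so some $\ell\in L$ is isolated in $H-B$.

Suppose that $p=0$ or that $H-B$ has an isolated vertex. By \eqref{eq:realdeg}, $B$ contains at least $\mu-s$ real vertices, so $|B\cap L|+\sum_C\lfloor|C|/2\rfloor<s$. Put $X=(B\setminus L)\cup\sigma(I)$. Then $|X|\le\mu+|I|\le\delta+s$, and (B1) follows from \eqref{eq:tb}. A component with at least two vertices satisfies $|C|\le3\lfloor|C|/2\rfloor$. Thus all but at most $3s$ vertices of $H-X$ are isolated vertices of $H-B$. This gives (B2) and (B3).

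Suppose now that $p>0$ and $H-B$ has no isolated vertex. Let $b=|B|$. Since $|H|\ge2\mu$, \eqref{eq:tb} implies that $H-B$ has at least $b+2$ odd components. Each has at least three vertices, so $2b+2<\mu$. By \eqref{eq:realdeg}, each also has more than $\mu-s-b$ vertices. Therefore
\[
\mu>b+(b+2)\frac{\mu-s-b}{2}=\mu-s+b\cdot\frac{\mu-s-b}{2}.
\]
As $\mu-s-b>\mu/2-s\ge2s$, we get $b=0$. Every component of $H$ contributes at least $(\mu-s)/2$ to \eqref{eq:tb}, so there are exactly two components. Both are odd, whence $|H|-2=2\nu(H)\le2\mu-2$. Thus $|H|=2\mu$, which means that $|F|=n$. Let $C_1$ and $C_2$ be the sets of real vertices of the two components. Each has at least $\mu-s$ vertices, so $\lambda\le2s$ and $|C_1|,|C_2|\le\mu+s$.
\end{proof}

The next lemma will produce large subsets of barriers.

\begin{lemma}\label{lem:avg}
Let $|X|\le\delta+s$ and $t\ge1$, and let $a_1,\dots,a_{2t}$ be not necessarily distinct vertices with $N(a_i)\subseteq X$. Then at least $\delta-2s$ vertices are adjacent to $a_i$ for more than $t$ indices $i$.
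\end{lemma}
\begin{proof}
We have $|X|\ge\delta$, and each $a_i$ misses at most $s$ vertices of $X$. So at most $2s$ vertices of $X$ are missed by $a_i$ for $t$ or more indices $i$.
\end{proof}

\subsection{Passing tests by color coding}

\begin{lemma}\label{lem:search}
Suppose we are given lists of allowed images for the core vertices, and at most three sets $Y_i\subseteq V(G)$ with $|Y_i|\ge\delta-2s$. In time $\fpt$ one can either find a core embedding that respects the lists and passes every $Y_i$, or correctly report that no extendable core embedding respects the lists.
\end{lemma}
\begin{proof}
A \emph{pattern} is a subforest $P$ of $F$ formed by the core and at most $9s$ pieces, in which each vertex is labeled by a set of indices. An embedding of $P$ is \emph{proper} if it respects the lists and each vertex is mapped into exactly those $Y_i$ that its label names. Up to an automorphism of $F$ fixing the core, $P$ is determined by the number of its leaves at each core vertex and the number of its isolated edges. Since $|P|\le19s$, there are $2^{\Oh(k)}$ patterns. For each of them we look for a proper embedding using Proposition~\ref{prop:cc}, and check whether its restriction to $I$ passes every $Y_i$.

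Suppose that $\varphi$ embeds $F$ and that $\sigma=\varphi|_I$ respects the lists. Put $m_i=\max\{0,\mu-|Y_i\setminus\sigma(I)|\}$. Then $m_i\le(\delta+k)-(\delta-2s)+|I|=3s$, and $\varphi$ maps at least $m_i$ pieces entirely outside $Y_i$. Select $m_i$ such pieces for every $i$. Together with the core and the labels given by $\varphi$, they form a pattern that has a proper embedding. Let $\sigma'$ be the restriction to $I$ of any proper embedding of this pattern. Then $|Y_i\setminus\sigma'(I)|=|Y_i\setminus\sigma(I)|$, and the pieces selected for $i$ give a matching of size $m_i$ in $H_{\sigma'}-Y_i$. So $\sigma'$ passes every $Y_i$.
\end{proof}

\subsection{When most pieces are leaves}

In this subsection $\lambda\ge\mu/2$, and hence $\lambda\ge\delta/3>36s$. By Lemma~\ref{lem:barrier}, every core embedding that is not extendable has a barrier.

Let $q=\lceil36s|I|/\lambda\rceil$, and note that $q\le|I|$ and $q\le108s^2/\delta+1$. The $q$ core vertices with the most leaves in $L$ have at least $36s$ such leaves in total. Fix a set $L^*$ of exactly $36s$ of these leaves.

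\begin{definition}[Guess]
A \emph{guess} is a pair $(L',\omega)$, where $L'\subseteq L^*$, $|L'|=9s$, and $\omega\colon V(G)\to\mathbb Z_{\ge0}$. A core embedding \emph{fits} the guess if, for every $a\in V(G)$, exactly $\omega(a)$ leaves of $L'$ have their parent mapped to $a$. The guess is \emph{correct} if some extendable core embedding fits it.
\end{definition}

\begin{lemma}\label{lem:useguess}
There is an algorithm that runs in time $\fpt$ on any guess, and finds an embedding of $F$ if the guess is correct.
\end{lemma}
\begin{proof}
To a core vertex with exactly $i\ge1$ leaves in $L'$ we give the list $\omega^{-1}(i)$. The other core vertices are unrestricted. If the guess is correct, then the number of such core vertices is $|\omega^{-1}(i)|$ for every $i\ge1$. So a core embedding fits the guess exactly when it respects the lists. Put
\[
Y=\Big\{y\in V(G):\sum_{a\in N(y)}\omega(a)>3s\Big\}.
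\]
Apply Lemma~\ref{lem:search} with the set $Y$ if $|Y|\ge\delta-2s$, and with no sets otherwise. For a correct guess it returns some $\sigma$, and we claim that $\sigma$ is extendable.

Otherwise, let $X$ be a barrier for $\sigma$. By (B2), every $y\in Y$ is adjacent to a vertex whose neighborhood lies in $X$, so $Y\subseteq X$. Also by (B2), at least $6s$ leaves $\ell\in L'$ satisfy $N(\sigma(\pr(\ell)))\subseteq X$. Lemma~\ref{lem:avg} with $t=3s$ gives $|Y|\ge\delta-2s$. Hence $\sigma$ passes $Y$, contrary to (B1).
\end{proof}

\begin{lemma}\label{lem:guesses}
In time $\fpt$ one can either find an embedding of $F$, or list a family of guesses that contains a correct guess whenever $G$ contains $F$.
\end{lemma}
\begin{proof}
For each vertex $u$ of degree at most $\delta+s$, let
$\Sim(u)=\{a\in V(G):|N(a)\cap N(u)|\ge\delta-s\}$.

\begin{claim}
If $|\Sim(u)|>10\delta$, then $F$ can be embedded in polynomial time.
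\end{claim}
\begin{claimproof}
Let $P=\Sim(u)\setminus N(u)$, so $|P|\ge8\delta$. Let $P'$ consist of the vertices of $N(u)$ adjacent to at least half of $P$. Each $a\in P$ misses at most $2s$ vertices of $N(u)$, so $|N(u)\setminus P'|\le4s$. Thus each vertex of $P$ has at least $\delta-5s$ neighbors in $P'$, and each vertex of $P'$ has at least $4\delta\ge|F|$ neighbors in $P$. The smaller class of a proper $2$-coloring of $F$ has size at most
\[
|F|/2=\mu+|I|/2-\lambda/2\le\delta+s-\delta/6\le\delta-5s .
\]
So $F$ embeds greedily, with this class in $P'$ and the other class in $P$.
\end{claimproof}

We may now assume that $|\Sim(u)|\le10\delta$ for all such $u$. The \emph{guesses of the first kind} are all pairs $(L',\omega)$ in which $\omega$ has total weight $9s$ and is supported on at most $q$ vertices of one set $\Sim(u)$. There are at most $2^{36s}$ choices of $L'$, and at most $2^{9s}$ choices of weights on a given support. For a given $u$, the number of supports is at most
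\[
\sum_{i\le q}\binom{10\delta}{i}\le\Big(\frac\delta s\Big)^{q}\Big(1+\frac s\delta\Big)^{10\delta}\le\delta\cdot e^{108s}\cdot e^{10s},
\]
where we used $q\le108s^2/\delta+1$ and $\ln(\delta/s)\le\delta/s$. So there are $\fpt$ guesses of the first kind.

To define the second kind, add edges between core vertices to turn $F[I\cup L^*]$ into a tree, and root it at a core vertex. Lemma~\ref{lem:split} with $M=L^*$ and $t=12s$ gives subtrees $T_0$ and $T_1$ that share a core vertex $z$. For $j\in\{0,1\}$, let $I_j=I\cap V(T_j)$, and let $L_j$ be a set of $12s$ leaves of $L^*$ in $T_j$. The parents of $L_j$ lie in $I_j$, and each edge of $F[I]$ lies within $I_0$ or within $I_1$. Order $I_0$ by the distance from $z$ in $T_0$, so that each vertex has at most one earlier neighbor in $F$. Also fix an order of $V(G)$.

Given a core embedding $\sigma$, define $\hat\sigma$ as follows. It agrees with $\sigma$ on $I_1$. The vertices of $I_0\setminus\{z\}$ are placed in order, each on the first unused vertex outside $\sigma(I_1)$ that is adjacent to the image of its earlier neighbor, if it has one. Since $\delta>|I|$, this defines a core embedding.

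To compute $\hat\sigma|_{I_0}$, it is enough to know $\sigma(z)$ and the answers to questions of the form ``is $a\in\sigma(I_1)$?''. If no question is repeated, then at most $|I_1|$ answers are positive. Each negative answer places a vertex, so at most $|I_0|-1$ answers are negative. Hence we can list at most $n\cdot2^{|I|}$ maps that include $\hat\sigma|_{I_0}$ for every $\sigma$. Fix $L_0'\subseteq L_0$ of size $9s$. Each listed map determines a guess $(L_0',\omega)$, and these are the \emph{guesses of the second kind}.

Let $\sigma$ be extendable. Suppose that some set $X$ of size at most $\delta+s$ contains $N(\sigma(\pr(\ell)))$ for $9s$ leaves $\ell\in L_1$. Let $L'$ be the set of these leaves, and let $u$ be the image of one of their parents. Two neighborhoods contained in $X$ share at least $\delta-s$ vertices. So all these parents, of which there are at most $q$, are mapped into $\Sim(u)$. Thus $\sigma$ fits a guess of the first kind.

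If there is no such $X$, then by (B2) no core embedding that agrees with $\sigma$ on $I_1$ has a barrier. In particular, $\hat\sigma$ is extendable, and it fits a guess of the second kind.
\end{proof}

\subsection{When most pieces are edges}

We first deal with the second outcome of Lemma~\ref{lem:barrier}, which is a parity obstruction.

\begin{lemma}\label{lem:parity}
If the second outcome of Lemma~\ref{lem:barrier} occurs for some $\sigma$, then $(G,F)$ can be solved in time $\fpt$.
\end{lemma}
\begin{proof}
Put $C_0=\sigma(I)$. Consider the subforests of $F$ formed by $I\cup L$ and at most $|I|$ of the $p$ isolated edges. They have at most $5s$ vertices. For each number of isolated edges and each assignment of lists from $\{C_0,C_1,C_2\}$ to the vertices, apply Proposition~\ref{prop:cc}. Whenever an embedding is found, test its restriction to $I$ by Lemma~\ref{lem:extend}.

Suppose that $\varphi$ embeds $F$. It is bijective, since $|F|=n$. Let $P$ be formed by $I\cup L$ and the isolated edges whose images meet $C_0$, with the lists given by $\varphi$. Every other edge of $F$ is mapped inside $C_1$ or inside $C_2$. Hence any embedding of $P$ that respects these lists covers $C_0$ and leaves an even number of free vertices in each of $C_1$ and $C_2$. By \eqref{eq:realdeg}, the free part of each of these sets has minimum degree at least $\mu-6s\ge(\mu+s)/2$. So it has a perfect matching by Proposition~\ref{prop:match}(3), and the embedding of $P$ extends to $F$.
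\end{proof}

\begin{lemma}\label{lem:edges}
If $\lambda<\mu/2$, then $(G,F)$ can be solved in time $\fpt$.
\end{lemma}
\begin{proof}
We have $p>0$ and $n\ge\mu+p>\frac32(\delta-s)$. For a barrier $X$, define
\[
A(X)=\{a\in V(G)\setminus X:N(a)\subseteq X\},\qquad
Y(X)=\{y\in V(G):|N(y)\cap A(X)|>4s\}.
\]
By (B3) and \eqref{eq:assume}, $|A(X)|\ge n-\delta-4s>n/4\ge8s$. Lemma~\ref{lem:avg} with $t=4s$ gives $|Y(X)|\ge\delta-2s$.

The algorithm works in rounds. In each round it applies Lemma~\ref{lem:search}, with unrestricted lists, to the sets $Y(X)$ of all barriers $X$ found so far. If no core embedding is returned, then $G$ does not contain $F$. If an extendable one is returned, we are done. Otherwise we apply Lemma~\ref{lem:barrier}, and either finish by Lemma~\ref{lem:parity} or obtain a new barrier.

Let $X'$ be a barrier for the core embedding $\sigma'$ of some round, and let $X$ be an earlier barrier. We claim that $A(X)\cap A(X')=\emptyset$. Otherwise $X\cap X'$ contains a neighborhood, so $|X'\setminus X|\le s$. A vertex of $A(X)\setminus A(X')$ lies in $X'\setminus X$ or is one of the exceptions in (B3) for $X'$. Thus $|A(X)\setminus A(X')|\le4s$. Then every vertex of $Y(X)$ has a neighbor in $A(X')$, so $Y(X)\subseteq X'$. This is impossible, because $\sigma'$ passes $Y(X)$ and fails $X'$.

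The sets $A(X)$ are therefore pairwise disjoint, and each has more than $n/4$ vertices. So at most three barriers are found, and there are at most four rounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}\label{sec:fewproof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
If $\delta<200s$, then $|F|\le2e(F)=\Oh(k)$, and we use Proposition~\ref{prop:cc}. Otherwise a core embedding $\sigma$ can be found greedily. If $\mu\le\delta-s$, then $\nu(H_\sigma)\ge\mu$ by \eqref{eq:realdeg}: greedily when $p=0$, and by Proposition~\ref{prop:match}(3) when $p>0$. In the remaining case \eqref{eq:assume} holds. If $\lambda\ge\mu/2$, we run Lemma~\ref{lem:useguess} on every guess listed by Lemma~\ref{lem:guesses}. If $\lambda<\mu/2$, we use Lemma~\ref{lem:edges}.
\end{proof}

\section{Many inner vertices and near-cliques}\label{sec:stability}

The result of this section is a stability version of Chv\'atal's Lemma.

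\begin{theorem}\label{thm:stability}
Let $\kappa$ be a positive integer, and let $T$ be a tree with $\delta+2\le|T|\le\delta+\kappa$ and $\iota(T)\ge10^6\kappa$. In polynomial time one can find either an embedding of $T$ into $G$, or a partition of $V(G)$ into sets $K$ such that
\begin{equation}\label{eq:cluster}
|K|<|T|\qquad\text{and}\qquad\delta(G[K])\ge\delta-3000\kappa .
\end{equation}
\end{theorem}

We call a non-empty set satisfying \eqref{eq:cluster} a \emph{cluster}. Note that the hypotheses imply $\delta\ge(10^6-1)\kappa$.

\subsection{Filling a near-clique}

The exchange in the next proof is the one used in~\cite[Section~7]{FGSS24}.

\begin{lemma}\label{lem:fill}
Let $D\ge1$, and let $H$ be a graph in which every vertex has at most $D$ non-neighbors. Let $T$ be a tree with $|T|\le|H|$ and $\iota(T)\ge13D$. Then every embedding into $H$ of a subtree of $T$ with at most $D$ vertices can be extended to $T$ in polynomial time.
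\end{lemma}
\begin{proof}
We grow an embedding $\sigma$ of a subtree $T'$ one vertex at a time. Let $v\in V(T')$ have a neighbor $w\notin V(T')$, and let $y$ be a free vertex. If $\sigma(v)$ has a free neighbor, we place $w$ there. Otherwise at most $D$ vertices are free, so $|T|-|T'|\le D$ and $\iota(T')\ge12D$. By Lemma~\ref{lem:pack}, $T'$ has $4D$ vertices with pairwise disjoint neighborhoods.

At most $D$ of them lie in the prescribed subtree. At most $D$ of them have an image missed by $\sigma(v)$, since $\sigma(v)$ misses at most $D+1$ vertices and one of these is $y$. At most $D$ of them have a neighbor in $T'$ whose image is missed by $y$. Choose a vertex $x$ of none of these three types, move $x$ to $y$, and place $w$ on the old image of $x$.
\end{proof}

\subsection{Finding a near-clique}

The following proof uses two devices from~\cite{HRSW20}: avoiding vertices with few free neighbors, and embedding vertices in parent--child pairs.

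\begin{lemma}\label{lem:nearclique}
Let $T$ be as in Theorem~\ref{thm:stability}. One can find in polynomial time a subtree $T'$ with $\delta-17\kappa\le|T'|\le\delta$ and the following property. Given an embedding of $T'$ with image $S$, one can find in polynomial time either an embedding of $T$ or a non-empty set $A\subseteq S$ with $\delta(G[A])\ge\delta-400\kappa$.
\end{lemma}
\begin{proof}
We take $T'=T-Q$ for a set $Q$ chosen as follows. If some vertex is adjacent to at least $\kappa$ leaves, we call one such vertex the \emph{hub} and let $Q$ consist of $\kappa$ of these leaves.

If there is no hub, consider the subtree formed by the inner vertices of $T$. Repeatedly delete a leaf of this subtree, and put it into $Q$ together with the leaves of $T$ adjacent to it. Stop as soon as $q=|Q|\ge16\kappa$. Each step adds at most $\kappa$ vertices, so $q<17\kappa$. Each component of $T[Q]$ is joined to $T'$ by one edge, whose end in $Q$ we call its \emph{top}. Tops are inner vertices of $T$, so every component has at least two vertices, and there are at most $q/2$ tops.

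Let $\sigma$ be an embedding of $T'$ with image $S$.

\begin{claim}\label{cl:absorb}
We can find either an embedding of $T$, or a subtree $T_1$ with $|T_1|\ge|T|-8\kappa$, vertices $r\in V(T_1)$ and $u\in V(G)$, and a set $Z_0\subseteq V(G)$ with $|Z_0|\le7\kappa$, such that the following holds. If an embedding of a subtree of $T_1$ maps $r$ to $u$, maps no other vertex into $Z_0$, and maps at least $90\kappa$ vertices outside $S$, then it can be extended to $T$.
\end{claim}
\begin{claimproof}
Suppose that there is a hub. Let $r$ be the hub, $u=\sigma(r)$, $T_1=T'$, and $Z_0=\emptyset$. If $u$ has $\kappa$ neighbors outside $S$, then $\sigma$ extends to $T$. Otherwise $u$ has more than $\delta-\kappa$ neighbors in $S$. An embedding as in the claim extends greedily to $T'$, and then uses at most $\delta-90\kappa$ vertices of $S$. So $u$ has enough free neighbors for $Q$.

Suppose that there is no hub. Then $|S|\le\delta+\kappa-q$. Let $Z$ be the set of vertices outside $S$ that have fewer than $2q$ neighbors outside $S$. If $|Z|\le q/2-\kappa$, then every vertex has at least $q/2$ neighbors outside $S\cup Z$, and $G-(S\cup Z)$ has minimum degree at least $q$. In this case we extend $\sigma$ to $T$ by placing first the tops and then the rest of $Q$ greedily outside $S\cup Z$. So assume that $|Z|>q/2-\kappa\ge7\kappa$. Each $z\in Z$ has more than $\delta-2q$ neighbors in $S$, and thus misses fewer than $q+\kappa<18\kappa$ vertices of $S$.

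By Lemma~\ref{lem:split}, $T$ is the union of subtrees $T_0$ and $T_1$ with one common vertex $r$, where $t=|T_0|$ satisfies $4\kappa\le t\le8\kappa$. Choose $Z_0\subseteq Z$ of size $t-\kappa$. Let $Y$ be the set of vertices of $S$ with at least $t/2$ neighbors in $Z_0$. Since $t/2\le\frac23|Z_0|$, each vertex of $S\setminus Y$ misses more than a third of $Z_0$, and so $|S\setminus Y|\le54\kappa$. Hence each $z\in Z_0$ has more than $\delta-88\kappa$ neighbors in $Y$.

Let $J$ be a color class of $T_0$ with $|J|\le t/2$. Choose $u\in Z_0$ if $r\in J$, and $u\in Y$ otherwise. Consider an embedding as in the claim. Since $|T_1|\le\delta-|Z_0|+1$, it extends greedily to $T_1$ without using new vertices of $Z_0$. We then embed $T_0$ greedily from $r$, with $J$ in $Z_0$ and the other class in $Y$. A vertex of $Y$ has at least $|J|$ neighbors in $Z_0$, and only $J$ is mapped there. A vertex of $Z_0$ always has a free neighbor in $Y$, because at most $|T|-90\kappa\le\delta-89\kappa$ vertices of $S$ are ever used.
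\end{claimproof}

We now discard $\sigma$ and try to build an embedding as in Claim~\ref{cl:absorb}. Root $T_1$ at $r$ and map $r$ to $u$. We perform $90\kappa$ steps. Each step adds two vertices, avoids $Z_0$, and places at least one of the two outside $S$.

Before a step, fewer than $180\kappa<\iota(T_1)$ vertices are embedded. So there is an unembedded vertex $x$ that has a child $x'$ and whose parent is embedded, say at $v$. Let $U$ be the union of $Z_0$ and the current image, and let $A=N(v)\setminus U$. Then $|U|\le187\kappa$. If some $a\in A$ lies outside $S$ or has a neighbor outside $S\cup U$, then we map $x$ to $a$ and $x'$ to a suitable neighbor of $a$, which completes the step.

Otherwise $A\subseteq S$, and every $a\in A$ has at least $\delta-187\kappa$ neighbors in $S$. Since $|S|\le\delta$ and $|A|\ge\delta-187\kappa$, we have $|S\setminus A|\le187\kappa$. Therefore $\delta(G[A])\ge\delta-374\kappa$, and we output $A$. If all steps succeed, then Claim~\ref{cl:absorb} gives an embedding of $T$.
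\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The algorithm stops as soon as it finds an embedding of $T$, so we may assume that this never happens. By Lemma~\ref{lem:fill} with $D=13000\kappa$, we may then assume that every set $K$ we construct satisfies the implication
\begin{equation}\label{eq:small}
|K|\le\delta+10^4\kappa\ \text{ and }\ \delta(G[K])\ge\delta-3000\kappa\quad\Longrightarrow\quad|K|<|T| .
\end{equation}
Take $T'$ from Lemma~\ref{lem:nearclique}. By Lemma~\ref{lem:split}, $T'$ is the union of subtrees $T_0$ and $T_1$ with one common vertex $r$, where $1000\kappa\le|T_0|\le2000\kappa$.

Fix $u\in V(G)$, and embed $T'$ greedily with $r$ mapped to $u$. Let $S$ be the image, and let $A\subseteq S$ be given by Lemma~\ref{lem:nearclique}. Then $|A|>\delta-400\kappa$ and $|S\setminus A|<400\kappa$.

\begin{claim}
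The vertex $u$ has fewer than $3000\kappa$ neighbors outside $A$.
\end{claim}
\begin{claimproof}
Let $P\supseteq A$ be the set of vertices with at least $\delta-3000\kappa$ neighbors in $A$. If $|P|\ge|T|$, then any $K$ with $A\subseteq K\subseteq P$ and $|K|=|T|$ violates \eqref{eq:small}. So $|P\setminus A|\le401\kappa$, and the set $W=P\cup S$ satisfies $|W\setminus A|\le801\kappa$. A vertex outside $W$ has more than $3000\kappa$ neighbors outside $A$, and hence more than $2000\kappa$ neighbors outside $W$.

If the claim fails, then $u$ also has more than $2000\kappa$ neighbors outside $W$. We keep the embedding of $T_1$ and re-embed $T_0-r$ greedily in $G-W$. Applied to this new embedding of $T'$, Lemma~\ref{lem:nearclique} gives a set $A'$ that contains all but fewer than $400\kappa$ vertices of its image. Thus $|A'\setminus A|\ge600\kappa$, and
\[
|T|\le\delta+200\kappa\le|A\cup A'|\le\delta+2000\kappa .
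\]
So $A\cup A'$ violates \eqref{eq:small}.
\end{claimproof}

Since $|A|\le\delta\le|T|-2$, the claim shows that $A\cup\{u\}$ is a cluster and that $u$ has degree less than $\delta+3000\kappa$. Doing this for every $u$, we cover $V(G)$ by clusters.

Suppose that two clusters share a vertex. This vertex has at least $\delta-3000\kappa$ neighbors in each of them, so they share at least $\delta-9000\kappa$ vertices. Their union then has at most $\delta+9002\kappa$ vertices, and it is a cluster by \eqref{eq:small}. Merging intersecting clusters as long as possible yields the partition.
\end{proof}

\section{Leaving a near-clique}\label{sec:many}

We now turn Theorem~\ref{thm:stability} into an algorithm for the second range.

\begin{theorem}\label{thm:many}
Let $k\ge1$, and let $F$ be a forest without isolated vertices such that $|F|\le n$, $e(F)\le\delta+k$, and $\iota(F)\ge10^6(k+c(F))$. Then $(G,F)$ can be solved in time $\fpt$.
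\end{theorem}

\subsection{Small witnesses}

If a tree is larger than a cluster, then some of its vertices must be mapped outside. The next lemma shows that this is the only obstacle, and that a small subtree suffices to overcome it.

\begin{lemma}\label{lem:witness}
Let $D\ge1$ and $K\subsetneq V(G)$. Suppose that every vertex of $G[K]$ has at most $D$ non-neighbors in $K$, and that $\delta(G-K)\ge2D$. Let $T$ be a tree rooted at $r$ such that $\iota(T)\ge80D$, every component of $T-r$ has fewer than $D$ vertices, and $g=|T|-|K|$ satisfies $1\le g\le D$.

Call an embedding of a subtree of $T$ a \emph{witness} if it maps $r$ into $K$ and maps at least $g$ vertices outside $K$. From any witness one can compute in polynomial time a witness on at most $8D$ vertices, together with its extension to an embedding of $T$.
\end{lemma}
\begin{proof}
Let $\tau$ be a witness. Consider the vertices mapped outside $K$ whose proper ancestors are all mapped into $K$. Their subtrees in $T$ are disjoint and have at least $g$ vertices in total. Choose a set $X$ of at most $g$ of them with $\sum_{x\in X}|T_x|\ge g$. Let $R$ be the union of the paths from $r$ to $X$. Then $\tau$ maps $R-X$ into $K$.

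Call $w\in V(R)$ a \emph{shortcut} if $R$ has a downward path $w_0w_1w_2w$ in which $w_1$ and $w_2$ have exactly one child in $R$. Consider the \emph{topmost} shortcuts, that is, those with no other shortcut as an ancestor. For distinct topmost shortcuts, the corresponding subtrees $R_{w_1}$ are disjoint, since otherwise one of the shortcuts would lie below the other. For the same reason, none of these subtrees contains the vertex $w_0$ of another topmost shortcut.

For each topmost shortcut $w$, choose $x\in X\cap V(R_w)$, and let $x'$ be the parent of $x$; note that $x'\in V(R_{w_1})$. Delete the proper descendants of $w$. Move $w$ to $\tau(x)$ and $w_2$ to $\tau(x')$, and leave $w_1$ unmapped for the moment.

Let $R'$ be the resulting tree, and let $X'$ be its set of childless vertices. Then $|X'|\le D$ and $\sum_{x\in X'}|T_x|\ge g$. Fewer than $D$ vertices of $R'$ have two or more children. Every shortcut that remains in $R'$ is childless, so no three consecutive non-root vertices of $R'$ have exactly one child. Hence $|R'|\le1+3(2D-1)\le6D$.

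Any two vertices of $K$ have at least $|K|-2D-2>6D$ common neighbors in $K$. So we can map each vertex $w_1$ to an unused common neighbor in $K$ of the images of $w_0$ and $w_2$. This gives an embedding of $R'$ that maps exactly $X'$ outside $K$.

Choose a minimal $X''\subseteq X'$ with $\sum_{x\in X''}|T_x|\ge g$. This sum is less than $2D$. Delete $X'\setminus X''$ from $R'$, and embed the subtrees $T_x$ for $x\in X''$ greedily in $G-K$. We obtain a witness on at most $8D$ vertices. The tree obtained from $T$ by deleting these subtrees has at most $|K|$ vertices and at least $78D$ inner vertices, and its subtree $R'-X'$ is already embedded in $K$. Lemma~\ref{lem:fill}, with $6D$ in place of $D$, completes the embedding inside $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $\kappa=k+c(F)$ and $D=3001\kappa$. Then $|F|\le\delta+\kappa$. We may assume that $|F|\ge\delta+2$, since otherwise $F$ embeds greedily. Add edges to turn $F$ into a tree, and apply Theorem~\ref{thm:stability} to this tree. Unless an embedding is found, we obtain a partition of $V(G)$ into clusters with fewer than $|F|$ vertices each. As $|F|\le n$, there are at least two clusters. Every cluster $K$ satisfies
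\begin{equation}\label{eq:clusterdeg}
\delta(G[K])\ge|F|-D .
\end{equation}
So each vertex of $K$ has at most $D$ non-neighbors in $K$, and every forest with at most $|F|-D$ vertices embeds greedily in $K$.

\medskip\noindent\textsl{Reduction to one component.} Let $T$ be a largest component of $F$. Suppose that $|F|-|T|\ge D$. Then the components can be divided into two groups with at least $D$ vertices each. Indeed, if $|T|\ge D$, take $T$ as one group; otherwise collect components until the total reaches $D$, at which point it is below $2D$. The two groups embed in two different clusters.

So assume that $|F|-|T|<D$. For any embedding of $T$, some cluster contains at most $|T|/2$ vertices of the image. By \eqref{eq:clusterdeg}, its free part has minimum degree at least $|F|/2-D\ge D$, so the other components embed there. Hence it suffices to solve $(G,T)$. If $e(T)\le\delta$, then $T$ embeds greedily. Otherwise the other components have fewer than $k$ edges in total, so $c(F)\le k$ and $D=\Oh(k)$. Note also that $\iota(T)\ge10^6\kappa-D\ge80D$.

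\medskip\noindent\textsl{Easy cases.} If some cluster has at least $|T|$ vertices, then $T$ embeds in it by Lemma~\ref{lem:fill}. Assume that there is no such cluster. Suppose that some edge of $T$ separates it into two parts with at least $D$ vertices each. If an edge of $G$ joins two clusters, then we map the former edge to the latter and embed the two parts greedily in the two clusters. If no edge of $G$ joins two clusters, then $G$ does not contain $T$.

\medskip\noindent\textsl{The remaining case.} Now every edge of $T$ has exactly one side with at least $D$ vertices. Orient each edge towards that side, and root $T$ at a sink $r$. Every component of $T-r$ has fewer than $D$ vertices. By \eqref{eq:clusterdeg}, Lemma~\ref{lem:witness} applies to $T$ and every cluster $K$. An embedding of $T$ is itself a witness for the cluster containing the image of $r$. Thus $G$ contains $T$ if and only if some cluster has a witness on at most $8D$ vertices.

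For every cluster $K$, enumerate the rooted trees $P$ on at most $8D$ vertices in which exactly $|T|-|K|$ non-root vertices are marked. Up to isomorphism there are $2^{\Oh(D)}$ of them. Use Proposition~\ref{prop:cc} to look for an embedding of $P$ into $T$ that maps the root to $r$. Use it again to look for an embedding of $P$ into $G$ that maps the root into $K$ and the marked vertices outside $K$. Two such embeddings give a witness, which Lemma~\ref{lem:witness} turns into an embedding of $T$. Conversely, every witness on at most $8D$ vertices yields a tree $P$ for which both searches succeed.
\end{proof}

\section{Forests with many components}\label{sec:components}

In the third range, the problem reduces to a smaller forest in polynomial time.

\begin{theorem}\label{thm:components}
Let $k\ge10^8$, and let $F$ be a forest without isolated vertices such that $|F|\le n$, $e(F)\le\delta+k$, and $10^9k<\iota(F)<10^6(k+c(F))$. Let $\ell$ be a leaf of $F$, chosen in a component $K_2$ if there is one. Given an embedding of $F-\ell$, one can find an embedding of $F$ in polynomial time.
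\end{theorem}

Write $c=c(F)$. The hypotheses give $c>999k$ and $\iota(F)<2\cdot10^6c$. We identify the vertices of $F-\ell$ with their images. Let $v$ be the neighbor of $\ell$ in $F$, and let $\cQ$ be the set of the $c-1$ components of $F$ that do not contain $\ell$. Let $R\ne\emptyset$ be the set of free vertices, and put $d(w)=|N(w)\cap R|$. The image has at most $\delta+k+c-1$ vertices, so
\begin{equation}\label{eq:miss}
\text{every vertex $w$ of $G$ misses at most $c+k-1+d(w)$ vertices of the image.}
\end{equation}

Each argument below either establishes a property or completes the embedding of $F$ by an explicit polynomial-time move. We assume throughout that none of these moves is available. For instance, $d(v)=0$. If $\ell$ lies in a component $K_2$, then $R\cup\{v\}$ is an independent set, because this component could be placed on any edge inside it.

\subsection{A free vertex with few free neighbors}

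\begin{lemma}\label{lem:y}
Some $y\in R$ satisfies $d(y)<k$.
\end{lemma}
\begin{proof}
We may assume that $F$ has no component $K_2$. Suppose that $\delta(G[R])\ge k$. Call $Q\in\cQ$ \emph{usable} if it contains a neighbor of $v$ and has at most $10^7$ inner vertices. By \eqref{eq:miss}, at most $(c+k)/3$ components contain no neighbor of $v$. Fewer than $c/5$ components have more than $10^7$ inner vertices. So at least $c/3$ components are usable.

Call $w\in R$ \emph{bad} for $Q$ if it misses more than $d(w)$ vertices of $Q$. By \eqref{eq:miss}, $w$ is bad for at most $(c+k+d(w))/d(w)\le2c/k$ components. Hence each edge of $G[R]$ has a bad end for at most $4c/k\le c/6$ components, that is, for at most half of the usable ones. So there is a usable $Q$ for which at least half of the edges of $G[R]$ have no bad end. These are at least $k|R|/4$ edges, so they contain a subgraph of minimum degree at least $k/4\ge10^7$.

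Remove $Q$, and map $\ell$ to a neighbor of $v$ in the old image of $Q$. Embed the inner vertices of $Q$ greedily in the subgraph just found. Their images are not bad, so each has at least $|Q|$ neighbors in the union of $R$ and the old image of $Q$. Only one vertex of this union is taken by $\ell$. Thus the leaves of $Q$ can be placed greedily, and $F$ is embedded.
\end{proof}

\subsection{Tight stars}

Fix $y$ as in Lemma~\ref{lem:y}. For $Q\in\cQ$, let $a(Q)$ and $b(Q)$ be the numbers of vertices of $Q$ missed by $y$ and by $v$, respectively. For every $x\in V(Q)$,
\begin{equation}\label{eq:swap}
\text{$v$ misses $x$, or $y$ misses a vertex of $N_Q(x)$.}
\end{equation}
Indeed, otherwise we replace $x$ by $y$ and map $\ell$ to $x$.

\begin{definition}[Tight star]
A component $Q\in\cQ$ is \emph{tight} if it is a star with a center $z_Q$ such that $z_Q$ is the only vertex of $Q$ missed by $y$, and also the only one missed by $v$. Here $Q$ may be $K_2$. The other vertices of $Q$ are called its \emph{leaves}, and their set is denoted by $L_Q$. The set of tight stars is denoted by $\cT$.
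\end{definition}

Three consequences of \eqref{eq:swap} will be used.
\begin{itemize}
\item[(i)] If $a(Q)=0$, then $b(Q)=|Q|$.
\item[(ii)] If $a(Q)=1$, then $b(Q)\ge1$, with equality only if $Q$ is tight. Indeed, if $z$ is the vertex missed by $y$, then $v$ misses every vertex of $Q$ outside $N_Q(z)$, including $z$.
\item[(iii)] $a(Q)+b(Q)\ge\iota(Q)/3$, by Lemma~\ref{lem:pack}.
\end{itemize}

\begin{lemma}\label{lem:centers}
For all $Q,Q'\in\cT$, we have $d(z_Q)=0$, and $z_Q$ misses $z_{Q'}$.
\end{lemma}
\begin{proof}
If $z_Q$ has a free neighbor, then we use it to replace a leaf of $Q$, and map $\ell$ to that leaf. If $z_Q$ is adjacent to $z_{Q'}$, then we first move the center of $Q'$ to $y$. This makes $z_{Q'}$ a free neighbor of $z_Q$.
\end{proof}

\begin{lemma}\label{lem:tight}
We have $|\cT|\ge c-8k$, and at least $36k$ tight stars have two or more leaves.
\end{lemma}
\begin{proof}
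Suppose first that $F$ has no component $K_2$. By (i) and (ii), $3a(Q)+2b(Q)$ equals $5$ if $Q$ is tight and is at least $6$ otherwise. By \eqref{eq:miss},
\[
\sum_{Q\in\cQ}\big(3a(Q)+2b(Q)\big)\le3(c+2k-2)+2(c+k-1)=5(c-1)+8k-3 .
\]
So $|\cT|\ge c-8k>36k$, and every tight star has at least two leaves.

Suppose now that $\ell$ lies in a component $K_2$. Then $v$ is isolated in $F-\ell$ and $d(y)=0$, so the roles of $v$ and $y$ can be exchanged. By (i), (ii), and this symmetry, $a(Q)+b(Q)\ge2$ for all $Q\in\cQ$. Equality holds only if $Q$ is tight, or $Q$ is a $K_2$ with $\{a(Q),b(Q)\}=\{0,2\}$. Call the components of the latter type \emph{one-sided}, and let $\beta$ be their number. By \eqref{eq:miss},
\[
\sum_{Q\in\cQ}\big(a(Q)+b(Q)-2\big)\le2k .
\]
Hence at most $2k$ components have $a(Q)+b(Q)\ge3$, and the sum of $a(Q)+b(Q)$ over them is at most $6k$. By (iii), they contain at most $18k$ inner vertices. All other inner vertices are centers of tight stars. So at least $\iota(F)-18k\ge36k$ tight stars have two or more leaves.

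Let $Q\in\cT$, and let $xx'$ be a one-sided component. By symmetry, assume that $y$ is adjacent to $x$ and $x'$. If $z_Q$ were adjacent to $x$, we could move the center of $Q$ to $v$ and use $z_Qx$ and $yx'$ as two components $K_2$, which would embed $F$. So $z_Q$ misses $x$, and likewise $x'$. Lemma~\ref{lem:centers} and \eqref{eq:miss} now give $|\cT|+2\beta\le c+k-1$. Since $|\cT|+\beta\ge c-1-2k$, we get $\beta\le3k$ and $|\cT|\ge c-1-5k\ge c-8k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
We show that, if none of the previous moves is available, then moving the center of one tight star completes the embedding. Put $s=9k$ and $B=\bigcup_{Q\in\cT}L_Q$. By \eqref{eq:miss} and Lemmas~\ref{lem:centers} and~\ref{lem:tight}, the center of every tight star misses at most $c+k-1-|\cT|<s$ vertices of $B$.

Order the tight stars by non-increasing number of leaves, and call the first $2s$ of them \emph{large}. Call a vertex of $B$ \emph{poor} if it is adjacent to at most $s$ centers of large stars. A poor vertex misses at least $s$ of these centers, so there are fewer than $2s$ poor vertices. Therefore one of the next $2s$ stars, say $Q$, has no poor leaf. Let $j=|L_Q|$. By Lemma~\ref{lem:tight} we have $j\ge2$, and every large star has at least $j$ leaves.

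Choose $x\in L_Q$. We have $|B|\ge|\cT|+2s(j-1)$. So by \eqref{eq:miss}, the number of neighbors of $x$ in $B\cup R$ is at least
\[
|B|-(c+k-1)\ge2s(j-1)-s\ge j-1 .
\]
Choose $j-2$ of these neighbors, all different from $y$. Re-embed $Q$ with center $x$, and with these $j-2$ vertices, $y$, and $z_Q$ as its leaves.

Let $i\le j-2$ be the number of chosen neighbors in $B\setminus L_Q$. They were taken from other tight stars, which now lack $i$ leaves in total. On the other hand, at least $(j-1)-(j-2-i)=i+1$ vertices of $L_Q$ have become free. All of them are adjacent to $v$, and we map $\ell$ to one of them.

We restore the $i$ missing leaves one at a time. Throughout this process, the leaves of the tight stars other than $Q$ lie in $B$, and every large star has at least $j-i\ge2$ leaves. Let $z$ be a center that lacks a leaf, and let $w\in L_Q$ be free. Since $w$ is not poor, it is adjacent to the centers of more than $s$ large stars. Since $z$ misses fewer than $s$ vertices of $B$, it is adjacent to a current leaf $w'$ of one of these stars. Replace $w'$ by $w$ in that star, and attach $w'$ to $z$. After $i$ such steps, all of $F$ is embedded.
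\end{proof}

\section{Final proof: Combining the three ranges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge10^8$, since raising $k$ to this value affects the running time bound only by a constant factor. If $|F|>n$, then $G$ does not contain $F$. Otherwise we delete the isolated vertices of $F$, as they can be placed on free vertices at the end. One of the following cases applies.

\medskip\noindent\textsl{Case 1: $\iota(F)\le10^9k$.} We solve the instance by Theorem~\ref{thm:few}, with $10^9k$ in place of $k$.

\medskip\noindent\textsl{Case 2: $\iota(F)\ge10^6(k+c(F))$.} We solve the instance by Theorem~\ref{thm:many}.

\medskip\noindent\textsl{Case 3: $10^9k<\iota(F)<10^6(k+c(F))$.} We choose a leaf $\ell$ as in Theorem~\ref{thm:components} and solve $(G,F-\ell)$ recursively, with the same $k$. If $G$ does not contain $F-\ell$, then it does not contain $F$. Otherwise Theorem~\ref{thm:components} gives an embedding of $F$.

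\medskip
The recursion is a single chain of at most $n$ calls. The last call takes time $\fpt$, and each of the others takes polynomial time. All steps are deterministic.
\end{proof}

\section{Why the running time cannot be improved}

We use the fact that, under the Exponential Time Hypothesis, \textsc{Hamiltonian Path} on $t$-vertex graphs cannot be solved in time $2^{o(t)}$; see~\cite{IPZ01} and~\cite[Chapter~14]{CyganFKLMPPS15}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_0$ be a graph on $t\ge2$ vertices. Put $k=2t$ and $m=k^d+1$. Take $m$ copies of the disjoint union of $G_0$ and $K_{t+1}$, and obtain $G$ by adding all edges between different copies. Then $G$ is connected, $n=m(2t+1)$, and $\delta\ge k^d$. The non-neighbors of a vertex in a copy of $K_{t+1}$ are exactly the $t$ vertices of one copy of $G_0$. Every other vertex has between $t+1$ and $2t$ non-neighbors.

Let $T$ consist of a path $rwx_1\dots x_t$ and $n-t-2$ further leaves adjacent to $r$. Then $|T|=n$ and $e(T)=n-1\le\delta+k$. The vertex $r$ has degree $n-1-t$. So an embedding of $T$ must map $r$ into a copy of $K_{t+1}$, and must map $N_T(r)$ onto the whole neighborhood of the image of $r$. The path $x_1\dots x_t$ is then mapped to a Hamiltonian path of a copy of $G_0$.

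Conversely, suppose that $G_0$ has a Hamiltonian path. Map $x_1\dots x_t$ to this path in the first copy, $r$ to a vertex of $K_{t+1}$ in the first copy, and $w$ to a vertex of the second copy. All remaining vertices are adjacent to the image of $r$, so they can host the leaves.

Thus $G$ contains $T$ if and only if $G_0$ has a Hamiltonian path. Since $k=2t$ and $n$ is polynomial in $t$, the theorem follows.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the complexity of \textsc{Forest Containment} above the minimum degree up to the constant in the exponent, assuming the Exponential Time Hypothesis. The constant that results from our proof is very large, and we made no attempt to optimize it. Finding an algorithm with a small base, and ultimately the best base, remains open.

In view of the Erd\H{o}s--S\'os theorem, one may ask whether the minimum degree can be replaced by the average degree. In general it cannot. Adding $t$ disjoint copies of $K_{t-1}$ to a $t$-vertex graph raises the average degree above $t-3$ and creates no new path on $t$ vertices. So the problem is {\sf NP}-hard for trees whose number of edges exceeds the average degree by less than two. The analogous observation for the degeneracy appears in~\cite{FGLPSZ20}. It would be interesting to identify natural conditions on the host graph under which the parameterization above the average degree is tractable.

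\end{document}
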